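\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title{Disconnected Spaces of Orthonormal Wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the connectivity problem for orthonormal wavelets has a negative answer for general expansive dilations. In every sufficiently large dimension $n$ there is a dense set of real expansive matrices for which the orthonormal wavelets in $L^2(\R^n)$, with integer translations, form a space with infinitely many connected components. The same matrices work for multiwavelets with any finite number of generators, that is, for orthonormal operator frame generators of every finite multiplicity. This contrasts with representations of discrete groups, whose generators of finite multiplicity are path connected. The obstruction is a periodic orthogonal matrix whose zero pattern makes it rigid. We build it by a dilation argument, realize its pattern in the frequency domain, and wind it along an ergodic rotation of a torus. The dimension required is very large, and our dilations are not integer matrices.
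\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

An orthonormal wavelet is a complete wandering vector for a system of dilation and translation unitaries. The study of the set of all such vectors was begun by Dai and Larson \cite{DL98}. Its best known question, raised independently by Larson and by Weiss around 1995, is whether this set is path connected in the norm of $L^2$. The question was first asked for dyadic wavelets on the line. Larson \cite[Section 6]{La06} poses it for every dimension and every expansive dilation matrix; see also \cite[Problem 2.1 and Section 3.1]{BR20}.

The earlier results that we know of are all affirmative. The Wutam Consortium \cite{Wu98} proved that the dyadic wavelets arising from a multiresolution analysis are path connected, and \cite{LDDH} extends this to expansive integer matrices of determinant $\pm2$. Speegle \cite{Sp99} proved that the minimally supported frequency (MSF) wavelets are path connected. This settles the problem for the expansive matrices $A$ such that $\Z^n\cap (A^T)^j\Z^n=\{0\}$ for all $j\ne0$, because these admit only MSF wavelets \cite[Theorem 3.1]{BR20}. Bownik \cite{Bo07} proved that the dyadic frame wavelets are path connected. The recent counterexamples of van Velthoven and Voigtlaender \cite{VV26} concern other conjectures and nonexpansive dilations.

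When the unitary system is a group, the picture is complete. Han and Larson \cite{HL00} proved that the Parseval frame vectors of a group representation are path connected. Kaftal, Larson and Zhang \cite{KLZ} introduced operator-valued frames as a framework for multiwavelets and multiframes. They proved that the operator frame generators of a group representation are path connected whenever the multiplicity is finite. In infinite multiplicity the only obstruction is a minimal projection in the group von Neumann algebra \cite[Theorem 8.1]{KLZ}.

For wavelet systems we find an obstruction already in multiplicity one. Our main result (Theorem \ref{T:main}) is that \emph{in every sufficiently large dimension, for a dense set of expansive matrices, the space of orthonormal wavelets has infinitely many connected components}, and that the same holds in every finite multiplicity. In particular, connectivity fails for arbitrarily small perturbations of the dilation $2I$, and there are band-limited wavelets that cannot be deformed into any MSF wavelet.

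To see the mechanism, consider two rows $x,y$ and two columns $c,d$ of a unitary matrix $U$. Suppose that the two rows overlap only in these columns and that the two columns overlap only in these rows. Then
\[
U_{xc}\overline{U_{yc}}+U_{xd}\overline{U_{yd}}=0,\qquad
U_{xc}\overline{U_{xd}}+U_{yc}\overline{U_{yd}}=0 .
\]
If two adjacent entries of this square are nonzero, then so are the other two, and opposite entries have the same modulus. Squares glued into an infinite tube pass this information along indefinitely. If all the entries of one column are tied to the tube, then the norm of that column determines the common modulus, and the tube cannot fade out.

In the frequency domain a wavelet is a unitary matrix, with a zero pattern dictated by the intersections of the lattices $(A^T)^j\Z^n$. We choose $A$ so that this pattern contains such tubes. A measurable family of tubes might still be removed a few at a time, as along the direct paths that \cite{KLZ} builds from a diffuse center. To prevent this, we make each tube follow an orbit of an ergodic rotation of a torus. The family is then either null or at least as large as the torus.

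Several ingredients have precedents. The use of two-term orthogonality relations is standard in the theory of weighing matrices and signed hypercubes. Hall and Severini \cite{HS12} construct finite zero patterns that are rigid for unitary matrices, and they impose constraints by enlarging patterns. Bownik and Speegle \cite{BS02} use coincidences between dilated lattices to produce wavelets that are not MSF. Our last step in completing a matrix is Halmos's unitary dilation, in the spirit of \cite{HL00,KLZ}. Our last step in completing a wavelet is the Cantor--Bernstein argument of Dai, Larson and Speegle \cite{DLS97}.

In Section \ref{S:matrix} we recall how a multiwavelet is viewed as a unitary matrix.

In Section \ref{S:core} we construct the tube, attach the columns that normalize it, and dilate the result to a periodic orthogonal matrix (Proposition \ref{P:dilation}).

In Section \ref{S:lattice} we attach to almost every expansive matrix a lattice whose dilates reproduce the pattern of that orthogonal matrix.

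In Section \ref{S:rigid} we prove the rigidity statement. Certain continuous functions on the space of wavelets are either zero or bounded below (Proposition \ref{P:gap}).

In Section \ref{S:exist} we construct wavelets at which these functions are not zero.

Section \ref{S:homot} contains the main theorem. Density is obtained there from Moore's ergodicity theorem.

We stress that our dilations have transcendental eigenvalues and that we have made no attempt to keep the dimension small. The paper makes no claim about integer dilations, and in particular none about dyadic wavelets on the line.

\section{Wavelets as unitary matrices}\label{S:matrix}

A real matrix is \emph{expansive} if all its eigenvalues have modulus greater than one. Let $B$ be an expansive $n\times n$ matrix, let $A=B^T$, and let $\Gamma\subset\R^n$ be a lattice with dual lattice $\Gamma^*$. We use $\hat\psi(\xi)=\int\psi(x)e^{-2\pi ix\cdot\xi}dx$. Inner products are linear in the first variable.

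\begin{definition}
For $L\ge1$, let $\W_L(B,\Gamma)$ be the set of all $\Psi=(\psi^1,\dots,\psi^L)$ in $L^2(\R^n)^L$ for which
\begin{equation}\label{e:system}
\{|\det A|^{j/2}\psi^l(A^jx-k)\mid j\in\Z,\ k\in\Gamma^*,\ 1\le l\le L\}
\end{equation}
is an orthonormal basis of $L^2(\R^n)$. It carries the norm topology. We write $\W_L(A)$ for $\W_L(A^T,\Z^n)$.
\end{definition}

Put $H_o=\C^L$. In the language of \cite{KLZ}, $\Psi$ belongs to $\W_L(B,\Gamma)$ precisely when the operator $z\mapsto((z,\psi^l))_l\in H_o$ generates an orthonormal operator-valued frame for the wavelet unitary system. A linear change of variables gives homeomorphisms
\begin{equation}\label{e:conj}
\W_L(B,\Gamma)\cong\W_L(g^{-1}Bg,\,g^{-1}\Gamma),\qquad g\in GL_n(\R).
\end{equation}
For $j\in\Z$ and $\alpha\in\R^n$ set
\begin{gather*}
\phi=\covol(\Gamma)^{1/2}(\hat\psi^1,\dots,\hat\psi^L),\qquad \phi_j(\xi)=\phi(B^{-j}\xi)\in H_o,\\
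\Gamma_j=B^j\Gamma,\qquad J(\alpha)=\{j\in\Z\mid\alpha\in\Gamma_j\}.
\end{gather*}
We call $\Psi$ an MSF wavelet if each $|\phi^l|$ is an indicator function.

\begin{proposition}\label{P:equations}
\textup{(i)} The system \eqref{e:system} is a Parseval frame if and only if for every $\alpha\in\R^n$
\begin{equation}\label{e:rows}
\sum_{j\in J(\alpha)}(\phi_j(\xi),\phi_j(\xi+\alpha))=\delta_{\alpha,0}\quad\text{for a.e. }\xi .
\end{equation}
\textup{(ii)} If $\Psi\in\W_L(B,\Gamma)$, then for all $i,j\in\Z$ and $a\in H_o$
\begin{equation}\label{e:cols}
\sum_{z\in\xi+(\Gamma_i\cap\Gamma_j)}(a,\phi_i(z))\,\phi_j(z)=\delta_{i,j}\,a\quad\text{for a.e. }\xi .
\end{equation}
\end{proposition}

\begin{proof}
Part (i) is the characterization for real expansive dilations due to Chui, Czaja, Maggioni and Weiss \cite{CCMW}; see also \cite{HLW02}.

For (ii), let $h=\overline{\phi_i^l}\,\phi_j^m\in L^1(\R^n)$. Up to a constant, the inner products between the translates of $\psi^m$ at scale $j$ and those of $\psi^l$ at scale $i$ are the values of $\hat h$ on $\Gamma_i^*+\Gamma_j^*$. This group is dense in the annihilator of $\Gamma_i\cap\Gamma_j$. On that annihilator $\hat h$ is the Fourier transform of the periodization of $h$ over $\Gamma_i\cap\Gamma_j$. By orthonormality, the periodization is the constant $\delta_{i,j}\delta_{l,m}$.
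\end{proof}

\begin{remark}\label{R:matrix}
Form the matrix with a row for each $\xi\ne0$, a column for each triple $(j,C,l)$ in which $C$ is a coset of $\Gamma_j$, and entries $\phi^l_j(\xi)1_C(\xi)$. Equation \eqref{e:rows} expresses the orthonormality of its rows and \eqref{e:cols} that of its columns. Conversely, suppose that $\phi$ is a Borel function for which this matrix is unitary. The columns with $j=0$ give $\|\psi^l\|=1$, and the rows give \eqref{e:rows}. A Parseval frame of unit vectors is an orthonormal basis, so $\Psi\in\W_L(B,\Gamma)$.
\end{remark}

\section{A periodic orthogonal matrix}\label{S:core}

The matrices in this section are real and have countably many rows and columns. We write $r\in c$, and say that the column $c$ \emph{contains} the row $r$, if the corresponding entry is nonzero. A \emph{square} $(x,y;c,d)$ consists of two rows and two columns that contain both of them. It is \emph{closed} if no other column contains both $x$ and $y$, and no other row lies in both $c$ and $d$. Put
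\[
\eps=(11\cdot10^4)^{-1/2},\qquad P=10^5+10 .
\]

\subsection*{The tube}
For $\ell\in\Z$, \emph{layer} $\ell$ consists of three vertices $(\ell,i)$, $i\in\Z/3$. The vertices of an even layer $\ell$ are rows, of \emph{level} $\ell$. Those of an odd layer are columns. Join $(\ell,i)$ to $(\ell+1,i+1)$ by a \emph{rising} edge with entry $\eps$, and to $(\ell+1,i-1)$ by a \emph{falling} edge with entry $(-1)^\ell\eps$. Thus each tube column contains two \emph{lower} and two \emph{upper} tube rows.

Two vertices have two common neighbors if they lie in the same layer or have the form $(\ell,i),(\ell+2,i)$. They have one if they have the form $(\ell,i),(\ell+2,i')$ with $i\ne i'$, and none otherwise. Hence the squares of the tube are
\begin{equation}\label{e:tube}
(\ell,i),\quad(\ell+1,i+1),\quad(\ell+2,i),\quad(\ell+1,i-1).
\end{equation}
They are closed, and the product of the four entries of each is negative.

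\subsection*{Anchors}
For $s=1,\dots,10^4$ let $\ell=10s$ and $i=\lfloor s/3\rfloor \bmod 3$, and consider the path
\begin{gather*}
x_1=(\ell-2,i-2),\quad e_1=(\ell-1,i-1),\quad x_2=(\ell,i),\\
e_2=(\ell+1,i-1),\quad x_3=(\ell+2,i-2).
\end{gather*}
The only common neighbor of $x_1,x_2$ is $e_1$, that of $x_2,x_3$ is $e_2$, and $x_1,x_3$ have none. So there are eight further tube columns $e$ that contain a row $x\in\{x_1,x_2,x_3\}$, and each contains just one. For each of them add a new row $y(e)$, with the level of $x$, and put it in $e$. The three rows $x_k$ and the eight rows $y(e)$ form a \emph{tap}, with \emph{center} $x_2$. The levels of rows in different taps differ by at least $6$.

Let $S$ be the union of the $10^4$ taps, so that $\#S=\eps^{-2}$. Add one column $\omega$, the \emph{anchor}, which contains exactly the rows of $S$. Give the new entries the values $\pm\eps$ in such a way that each of the squares
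\begin{equation}\label{e:tap}
(x_1,x_2;e_1,\omega),\qquad(x_2,x_3;e_2,\omega),\qquad(x,y(e);e,\omega)
\end{equation}
has a negative product. This is possible because, in the order listed, each square involves a new entry not used before. After changing the signs of some rows we may assume that all the nonzero entries of $\omega$ equal $\eps$. Finally, repeat the whole construction periodically, under the shift by $P$ layers.

We call the resulting matrix the \emph{core}. The squares \eqref{e:tube}, \eqref{e:tap} and their shifts are \emph{marked}, and so is the pair of rows of a marked square. All marked squares are closed in the core. A tube column that meets $S$ does so in a marked pair belonging to one tap, and it has opposite entries there. In particular, each anchor is a unit vector orthogonal to all the other columns.

\subsection*{Dilation}
We now complete the core without destroying its closed squares.

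\begin{proposition}\label{P:dilation}
The core is a submatrix of an orthogonal matrix $U$ with finitely many nonzero entries in each row and column. The shift by $P$ layers extends to a symmetry $\sigma$ of $U$ with finitely many orbits of rows and columns. All rows can be given even levels, which $\sigma$ increases by $P$. Moreover:
\begin{enumerate}
\item[(i)] The marked squares are closed in $U$.
\item[(ii)] An anchor contains only its rows in the core, and every other column contains at most two of these rows.
\item[(iii)] The rows contained in a tube column of layer $\ell$ have level $\ell\pm1$.
\end{enumerate}
\end{proposition}

\begin{proof}
All the choices below are made periodically. We write $\delta_r$ for the standard basis vectors.

First we make the columns orthonormal. Two tube columns with two common rows are already orthogonal. For each pair of tube columns with exactly one common row $r$, add a row with the level of $r$ and with entries $\pm\eps$ in these two columns only, so as to make them orthogonal. Each tube column belongs to four such pairs. Let $E$ be the matrix formed by the tube columns at this stage. It has at most $9$ nonzero entries in each column and at most $4$ in each row, so
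\begin{equation}\label{e:36}
\sum_{r'}|(EE^*)_{rr'}|\le36\eps^2\quad\text{for every row }r .
\end{equation}
Normalize each tube column $c$, of layer $\ell$, by adding a \emph{private} row of level $\ell+1$ with a single entry $s_c>0$. The tube columns and the anchors now form an isometry $W$. The compression of the projection $\Pi=I-WW^*$ to the rows that are not private is
\[
Q=I-EE^*-\sum_\omega\omega\omega^* .
\]
Notice that $Q_{xy}=0$ for every marked pair $\{x,y\}$.

Next we factor $Q=ZZ^*$ so that no column of $Z$ contains a marked pair, or more than two rows of an anchor. Call a row \emph{free} if it lies in no anchor. The entries of $Q$ between different anchors vanish. On the rows $S$ of one anchor, since $\#S=\eps^{-2}$,
\begin{equation}\label{e:block}
Q|_{S\times S}=\eps^2\sum_{\{x,y\}\subset S\text{ not marked}}(\delta_x-\delta_y)(\delta_x-\delta_y)^* .
\end{equation}
For $x\in S$ let $o(x)$ be the center of the tap that follows the tap of $x$ in cyclic order. Take as columns of $Z$ the vectors
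\begin{align*}
&|Q_{qq'}|^{1/2}(\delta_q+\operatorname{sgn}(Q_{qq'})\delta_{q'})&&\text{for free pairs $\{q,q'\}$ with }Q_{qq'}\ne0,\\
&\tfrac\eps6(\delta_x-\delta_{o(x)})+\tfrac6\eps Q_{xq}\,\delta_q&&\text{for $x\in S$ and free $q$ with }Q_{xq}\ne0 .
\end{align*}
None of them contains a marked pair. Indeed, $Q$ vanishes on marked pairs, and the level of $o(x)$ differs by more than $2$ from those of $x$ and $q$.

The sum of $Q_{xq}$ over the rows $x$ of a tap is zero, so the contributions of these columns to the entries $(o(x),q)$ cancel. They therefore reproduce all the off-diagonal entries of $Q$ in the free rows. For each $x$ there are at most $36$ rows $q$, so they use at most the coefficient $\eps^2$ that \eqref{e:block} gives to the pair $\{x,o(x)\}$. These pairs are distinct for distinct $x$. By \eqref{e:36}, they contribute at most
\[
36\eps^2+36^3\eps^2<1-4\eps^2\le Q_{qq}
\]
to the diagonal entry of a free row $q$. What is left of $Q$ is thus a nonnegative combination of the operators $\delta_q\delta_q^*$ and of the terms in \eqref{e:block}. Adding the corresponding nonzero columns completes $Z$.

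Let $R$ be the restriction to the rows that are not private. Let $\iota$ extend a vector $v$ on these rows by the value $-(v,E\delta_c)/s_c$ on the private row of $c$. A vector in the range of $\Pi$ is orthogonal to the tube columns, so $\Pi=\iota R\Pi$. Hence $\Pi=\Pi\Pi^*=\iota Q\iota^*$, and $\Theta=[\,W\ \ \iota Z\,]$ satisfies $\Theta\Theta^*=I$. It follows that
\[
U=\begin{pmatrix}\Theta&0\\ I-\Theta^*\Theta&\Theta^*\end{pmatrix}
\]
is orthogonal. The columns added in this last step contain no old rows. The rows added in it do not meet the columns of $W$, because $W^*W=I$ and $W^*\iota Z=0$. Give these rows arbitrary even levels compatible with $\sigma$. Properties (i)--(iii) now hold by construction.
\end{proof}

\section{Lattices and placements}\label{S:lattice}

\subsection*{Sites and scales}
Let $D$ bound the difference between the levels of two rows in one column of $U$. Fix a multiple $P'$ of $P$ with $P'>D$. For $b\in\Z$, \emph{site} $b$ is the finite set of rows with level in $(bP',(b+1)P']$. A column is \emph{inner} if all its rows lie in one site. Otherwise it meets exactly two sites $b$ and $b+1$, and we call it \emph{crossing, of parity} $b\bmod2$. The anchors are inner. A tube column is crossing exactly when its layer is congruent to $1$ modulo $P'$.

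Let $\tau=\sigma^{2P'/P}$, the shift by two sites. The $\tau$-orbit of a row or column is its \emph{type}. Since $D<P'$, the rows of a column have distinct types, and
\begin{equation}\label{e:meet}
\text{if $c$ and $d$ share a row, then $c$ and $\tau^\kappa d$ share none for $\kappa\ne0$.}
\end{equation}
Let $\mu$ be the sum of $\#c-1$ over the finitely many types of columns.

Each column $c$ will receive a \emph{scale} $j_c$ that depends only on its type. Different types receive different powers of $2$. We assign the scales of the crossing columns now. For $p=0,1$ let $m_p$ and $m_p'$ be the least and the greatest scale of parity $p$. We arrange that both are scales of tube columns, and that $m_1-m_0'\ge\mu+2$. Define
\begin{equation}\label{e:n0}
n_0=(m_1'-m_0)+(m_1-m_0').
\end{equation}
This is an absolute constant. For the rest of the paper let $n\ge n_0$, and put
\[
\rho=n-(m_1-m_0'),\qquad \nu=n-\rho-\mu .
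\]
Then $m_1'-m_0\le\rho<n$ and $\nu\ge2$.

\subsection*{The lattice}
From now on $B$ is an expansive $n\times n$ matrix whose eigenvalues are algebraically independent over $\Q$. Almost every expansive matrix has this property, since it amounts to the algebraic independence of the coefficients of the characteristic polynomial.

\begin{lemma}\label{L:generic}
Let $B'\in GL_k(\R)$ have algebraically independent eigenvalues, and let $\gamma_1,\dots,\gamma_k\in\Q[t,t^{-1}]^m$ be linearly independent over $\Q$. For almost every $(z_1,\dots,z_m)\in(\R^k)^m$, the vectors $\sum_a\gamma_{i,a}(B')z_a$, $1\le i\le k$, form a basis of $\R^k$.
\end{lemma}

\begin{proof}
Diagonalize $B'$ over $\C$. The determinant of these vectors becomes $\det(\gamma_i(\lambda_s)\cdot\zeta_s)_{i,s}$, where $\lambda_s$ is the $s$th eigenvalue and $\zeta_s\in\C^m$ collects the $s$th coordinates of $z_1,\dots,z_m$. The functions $(t,\zeta)\mapsto\gamma_i(t)\cdot\zeta$ are linearly independent. So, with indeterminates in place of the $\lambda_s$, the determinant is a nonzero Laurent polynomial with rational coefficients. It remains a nonzero polynomial in the $\zeta_s$ when the algebraically independent numbers $\lambda_s$ are substituted. Such a polynomial is nonzero almost everywhere on $(\R^k)^m$.
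\end{proof}

Choose vectors $f_r\in\R^n$, one for each row $r$ of sites $0$ and $1$, and further vectors $w,v,v_1,\dots,v_\nu\in\R^n$. Set $f(\tau^\kappa r)=f_r+\kappa w$. Let $\Delta_c$ be the group generated by the differences $f(r)-f(r')$ with $r,r'\in c$. It depends only on the type of $c$. Define
\[
V=\sum_{0\le i<\rho}\Z B^iv,\qquad
\Lambda_p=\sum_{m_p'\le i<m_p+\rho}\Z B^iv\quad(p=0,1),\qquad
\Lambda=\Lambda_0+\Lambda_1 .
\]
Then $\Lambda_p\subset B^{j_c}V$ for every crossing column $c$ of parity $p$. Since $m_1'\le m_0+\rho$, the group $\Lambda$ is generated by the $n$ vectors $B^iv$ with $m_0'\le i<m_1+\rho$. Given scales for the inner columns and an integer $N\ge1$, let
\begin{equation}\label{e:Gamma}
\Gamma=V+N\Big(\sum_{\text{types }c}B^{-j_c}\Delta_c+\sum_{i=1}^\nu\Z v_i\Big).
\end{equation}
This group has $\rho+\mu+\nu=n$ generators.

By Lemma \ref{L:generic} and Fubini's theorem, almost every choice of the vectors has the following properties. We fix such a choice; in Section \ref{S:homot} one more null set will be discarded.
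\begin{enumerate}
\item[(a)] The vectors satisfy no nontrivial linear relation with coefficients in $\Q[B,B^{-1}]$.
\item[(b)] $\Lambda$ is a lattice, and every nonzero integer multiple of $w$ defines an ergodic rotation of $\R^n/\Lambda$.
\item[(c)] $\Gamma$ is a lattice for each of the countably many choices of the inner scales and of $N$.
\item[(d)] Let $\pi$ be the projection onto the span of $\Lambda_0$ along the span of the remaining generators of $\Lambda$. Put $g_r=f_r$ in site $0$ and $g_r=f_r-\pi w$ in site $1$. Then the vectors $g_r$ are distinct.
\end{enumerate}
Notice that $\pi\lambda\in\Lambda_0$ and $\lambda-\pi\lambda\in\Lambda_1$ for all $\lambda\in\Lambda$.

\begin{lemma}\label{L:thin}
There is a bounded Borel fundamental domain $X$ for $\Lambda$ such that $(X-X)\cap B^{j_c}V=\{0\}$ for every crossing column $c$.
\end{lemma}

\begin{proof}
The finitely many discrete groups $B^{j_c}V$ span proper subspaces. Choose a line through $0$ that lies in none of these subspaces and has dense image in $\R^n/\Lambda$. For some $\delta>0$, all nonzero points of the groups are at distance at least $2\delta$ from the line. The open $\delta$-neighborhood of the line maps onto the torus, and by compactness so does a bounded open part of it. Choose $X$ inside that part.
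\end{proof}

Put $Y=X+\pi(X-X)$, a bounded set containing $X$. Choose the inner scales at distance at least $\rho$ from each other and from the crossing scales, and so large that $(Y-Y)\cap B^{j_c}V=\{0\}$ for inner $c$. This is possible because $B$ is expansive.

Let $\mathcal B$ be a ball centered at $0$ that contains the unit ball and all the sets $B^{-j_c}Y$. Let $k_0$ be the number of types of columns. As $N\to\infty$, the covolume of $\Gamma$ tends to infinity, and so does the distance from $\Gamma\setminus V$ to the span of $V$. We fix $N$ so large that
\begin{gather}
(X-X)\cap\Gamma_{j_c}=\{0\}\ \text{ for crossing }c,\qquad
(Y-Y)\cap\Gamma_{j_c}=\{0\}\ \text{ for inner }c,\label{e:pack}\\
N|g_r-g_{r'}|>\operatorname{diam}Y\ \text{ for }r\ne r',\qquad
\covol(\Gamma)>k_0^2\,|2\mathcal B| .\label{e:large}
\end{gather}
The lattice $\Gamma$ is now determined.

\subsection*{Intersections}
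Let $G$ be the countable $\Q[B,B^{-1}]$-module generated by the chosen vectors, and let $F$ be the rational span of the $f_r$ and $w$. By (a), $G$ is the direct sum of the spaces $B^iF$, $i\in\Z$, and of the modules generated by $v,v_1,\dots,v_\nu$. The component in $F$ of an element of $G$ is its \emph{principal part}. The principal part of an element of $\Gamma_{j_c}$ lies in $\Delta_c$. It is thus uniquely of the form $\sum_{r\in c}q_rf(r)$ with $\sum q_r=0$, and we call $\{r\mid q_r\ne0\}$ its \emph{support}. Put $V_{cd}=B^{j_c}V\cap B^{j_d}V$. For $c,d$ of different types, $V_{cd}=\{0\}$ unless both are crossing.

\begin{lemma}\label{L:intersect}
Let $c$ be a column and $\alpha\in\Gamma_{j_c}$.
\begin{enumerate}
\item[(i)] If the principal part of $\alpha$ has nonempty support $T$, then every $j\in J(\alpha)$ is the scale of a column that contains $T$.
\item[(ii)] If $\alpha\in\Gamma_{j_d}$ for a column $d$ of another type, then $\alpha$ is the sum of its principal part and an element of $V_{cd}$.
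\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{e:Gamma}, $\Gamma_j$ has a nonzero component in $F$ only if $j=j_d$ for some $d$, and that component is $N\Delta_d$. Comparing the coefficients of the $f_r$, we see that $d$ contains a translate $\tau^{\kappa_r}r$ of each $r\in T$. The levels within $T$ differ by at most $D$, and so do the levels within $d$. Since $D<P'$, the $\kappa_r$ are all equal. Hence a translate of $d$ contains $T$.

(ii) If $\alpha$ has a nonzero component in $B^iF$, then $j_c-i$ and $j_d-i$ are both scales. A nonzero difference of two powers of $2$ determines them, so $i=0$. The component of $\alpha$ along each $v_k$ lies in $\Z B^{j_c}v_k\cap\Z B^{j_d}v_k=\{0\}$, and its component along $v$ lies in $V_{cd}$.
\end{proof}

\begin{definition}
Let $M$ be a positive multiple of $N$. A \emph{placement} at $\xi\in\R^n$ is a map from the rows of $U$ to $\R^n$ of the form
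\[
p(r)=\xi+Mf(r)+h_b\qquad\text{for $r$ in site $b$},
\]
where $h_0=0$ and $h_{b+1}-h_b\in\Lambda_{b\bmod2}$ for all $b$.
\end{definition}

A placement sends all the rows of a column $c$ into one coset of $\Gamma_{j_c}$, which we denote by $C(c)$. The coset contains infinitely many other points. The next lemma will allow us to disregard them.

\begin{lemma}\label{L:stray}
Let $p$ be a placement and $(x,y;c,d)$ a marked square.
\begin{enumerate}
\item[(i)] $j_c\ne j_d$ and $J(p(x)-p(y))=\{j_c,j_d\}$.
\item[(ii)] If $z\in C(c)\cap C(d)$ and $z\notin\{p(x),p(y)\}+V_{cd}$, then $J(z-p(x'))=\{j_c\}$ for every row $x'\in c$ other than $x$ and $y$.
\item[(iii)] If $d$ is inner and $0\ne h\in B^{j_c}V$, then $J(p(x)+h-p(y))=\{j_c\}$.
\item[(iv)] If $\omega$ is an anchor with rows $S$ and $z\in C(\omega)\setminus p(S)$, then every tap of $\omega$ has a row $r$ with $J(z-p(r))=\{j_\omega\}$.
\end{enumerate}
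\end{lemma}

\begin{proof}
(i) The columns $c,d$ have different types by \eqref{e:meet}. The square is closed, so the rest follows from Lemma \ref{L:intersect}(i).

(ii) By Lemma \ref{L:intersect}(i) and \eqref{e:meet}, the support of the principal part of $z-p(x)$ lies in both $c$ and $d$, hence in $\{x,y\}$. By Lemma \ref{L:intersect}(ii),
\[
z\in p(x)+qM(f(y)-f(x))+V_{cd}\quad\text{for some }q\in\Q .
\]
The point $p(y)$ has this form with $q=1$, so the hypothesis gives $q\ne0,1$. The principal part of $z-p(x')$ then has support $\{x,y,x'\}$. The square is closed, so $c$ is the only column that contains these three rows.

(iii) By Lemma \ref{L:intersect}(i), the only other possible element is $j_d$. It would force $h\in V_{cd}=\{0\}$, because $x$ and $y$ lie in the same site.

(iv) For $r\in S$, the principal part of $z-p(r)$ is $M(\zeta-f(r))$, where $\zeta=\sum_{r'\in S}q_{r'}f(r')$ does not depend on $r$ and $\sum q_{r'}=1$. Suppose that at least two of the $q_{r'}$ are nonzero. Then we can choose $r$ in the given tap so that $\zeta-f(r)$ has at least three rows in its support: any $r$ will do if at least four coefficients are nonzero, and otherwise we take $r$ with $q_r=0$. By Proposition \ref{P:dilation}(ii), only $\omega$ contains that support, and we are done.

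If instead $\zeta=f(r')$, choose $r\ne r'$ in the tap. Were there a second element in $J(z-p(r))$, Lemma \ref{L:intersect} would show that $z-p(r)$ equals its principal part $p(r')-p(r)$, since $\omega$ is inner. This contradicts $z\notin p(S)$.
\end{proof}

\section{Rigidity}\label{S:rigid}

Fix $M$ and an arbitrary $\Psi\in\W_L(B,\Gamma)$, with a Borel representative for $\phi$. Call $\xi$ \emph{regular} if \eqref{e:rows} and \eqref{e:cols} hold at all the points of $\xi+G$. Almost every point is regular. Given a placement $p$ at a regular point, put
\[
u(r,c)=\phi_{j_c}(p(r))\in H_o\qquad\text{for }r\in c .
\]
By \eqref{e:rows}, for $r\in c$ and $z\in C(c)$,
\begin{equation}\label{e:kill}
J(z-p(r))=\{j_c\}\quad\text{implies}\quad\phi_{j_c}(z)\perp u(r,c).
\end{equation}
By \eqref{e:rows} and Lemma \ref{L:stray}(i), every marked square $(x,y;c,d)$ satisfies
\begin{equation}\label{e:R}
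(u(x,c),u(y,c))+(u(x,d),u(y,d))=0 .
\end{equation}
Suppose that $c$ and $d$ are not both crossing, and let $a=u(x',c)$ for a row $x'\in c$ other than $x$ and $y$. Then \eqref{e:cols}, \eqref{e:kill} and Lemma \ref{L:stray}(ii) give
\begin{equation}\label{e:C}
(a,u(x,c))\,u(x,d)+(a,u(y,c))\,u(y,d)=0 .
\end{equation}

The \emph{lower} and \emph{upper vectors} of a tube column $c$ are the vectors $u(r,c)$ on its lower and upper tube rows. An odd layer is \emph{active} if, in each of its three columns, the two lower vectors are not orthogonal. When $L=1$ this just says that six numbers are nonzero.

\begin{lemma}\label{L:step}
Suppose that layer $\ell$ is active.
\begin{enumerate}
\item[(i)] Let its columns be inner. In each of them, the two upper vectors are nonzero multiples of the two lower vectors, respectively. Layer $\ell+2$ is active, and in each of its columns the two lower vectors are parallel.
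\item[(ii)] Let its columns cross from site $b$ to site $b+1$, where $b\ge0$, and let the two lower vectors of each be parallel. Then the placement can be changed, on the sites after $b$ only, so that layer $\ell+2$ is active.
\end{enumerate}
\end{lemma}

\begin{proof}
Name the columns of the layer $c_1,c_2,c_3$. Let $x_m$ and $y_m$ be the lower and the upper tube row that do not lie in $c_m$. Below, $\{k,l,m\}=\{1,2,3\}$, so that $(x_m,y_m;c_k,c_l)$ is a marked square. The upper rows $y_l,y_m$ of $c_k$ are also the lower rows of a column $c_k'$ of layer $\ell+2$, and $(y_l,y_m;c_k,c_k')$ is marked. By \eqref{e:R}, layer $\ell+2$ is active as soon as the upper vectors of each $c_k$ are not orthogonal.

(i) Apply \eqref{e:C} to $(x_m,y_m;c_k,c_l)$ with $a=u(x_l,c_k)$. The first term is nonzero, so $u(y_m,c_l)$ is a nonzero multiple of $u(x_m,c_l)$. This proves the first assertion, and shows that layer $\ell+2$ is active. The same $a$ is orthogonal to neither upper vector of $c_k$. So \eqref{e:C}, applied to $(y_l,y_m;c_k,c_k')$, shows that the lower vectors of $c_k'$ are parallel.

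(ii) Let $a_k$ be a lower vector of $c_k$. Both lower vectors are nonzero multiples of it. The tube columns of layers $\ell\pm2$ are inner. Hence \eqref{e:kill} and Lemma \ref{L:stray}(ii),(iii), used with the row $x_l$, show that for $z\in C(c_k)\cap C(c_l)$
\begin{equation}\label{e:survive}
\phi_{j_{c_k}}(z)\perp a_k\quad\text{unless}\quad z=p(x_m)\ \text{ or }\ z\in p(y_m)+V_{c_kc_l}.
\end{equation}
By \eqref{e:cols}, for every $a\in H_o$,
\begin{equation}\label{e:paired}
\sum_{z\in C(c_k)\cap C(c_l)}(a,\phi_{j_{c_k}}(z))\,(\phi_{j_{c_l}}(z),a_l)=0 .
\end{equation}
Number the columns so that $c_1,c_2$ carry the least and the greatest scale of their parity. Then $V_{c_1c_2}=\Lambda_{b\bmod2}$. Take $(k,l)=(1,2)$ and $a=a_1$ in \eqref{e:paired}. The term at $p(x_3)$ is nonzero, so by \eqref{e:survive} there is a nonzero term at $p(y_3)+h$ for some $h\in\Lambda_{b\bmod2}$. Add $h$ to $h_{b+1},h_{b+2},\dots$. This gives a new placement, with the same cosets $C(c_k)$, for which
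\[
(u(y_3,c_1),a_1)\ne0\quad\text{and}\quad(u(y_3,c_2),a_2)\ne0 .
\]

Suppose now that $(u(y_l,c_k),a_k)\ne0$, and take $a=u(y_l,c_k)$ in \eqref{e:paired}. By \eqref{e:survive} for $c_l$, only the terms at $p(x_m)$ and on $p(y_m)+V_{c_kc_l}$ can be nonzero. By \eqref{e:kill} and Lemma \ref{L:stray}(iii), $a$ annihilates the latter except at $p(y_m)$. The term at $p(x_m)$ is nonzero, hence so is the term at $p(y_m)$. Thus the upper vectors of $c_k$ are not orthogonal, and $(u(y_m,c_l),a_l)\ne0$. Applying this in turn with $(k,l)=(1,3)$, $(2,3)$ and $(3,2)$ treats all three columns.
\end{proof}

The anchors now provide a lower bound.

\begin{lemma}\label{L:anchor}
Suppose that in every tube column of layers $5,7,\dots,P-1$ the four lower and upper vectors are nonzero and parallel. Then all these vectors have the same norm, which is at least $\eps$.
\end{lemma}

\begin{proof}
Let $(x,y;c,d)$ be a marked square of inner columns, with $c$ one of these tube columns, $x$ a tube row, and $u(x,d)\ne0$. We claim that
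\begin{equation}\label{e:opposite}
u(y,d)\text{ is a multiple of }u(x,d),\qquad\|u(y,d)\|=\|u(x,c)\| .
\end{equation}
Let $a$ be a unit vector parallel to $u(x,c)$. It is a multiple of the vector on a third row of $c$, so \eqref{e:C} holds for it. This gives the first assertion. Put $\alpha=\|u(x,c)\|$, $\beta=\|u(x,d)\|$, $\alpha'=\|u(y,d)\|$ and $\beta'=|(a,u(y,c))|$. Then \eqref{e:C} gives $\alpha\beta=\alpha'\beta'$, and \eqref{e:R} gives $\alpha\beta'=\alpha'\beta$. Hence $\alpha=\alpha'$, as claimed.

Apply \eqref{e:opposite} to the squares \eqref{e:tube}. In the given range of layers, the norm on the rising edge leaving $(\ell,i)$ depends only on $i+\ell\bmod3$, and the norm on the falling edge depends only on $i-\ell\bmod3$. Call these norms $\alpha_{i+\ell}$ and $\beta_{i-\ell}$.

Consider a tap of the anchor $\omega$, with center $(\ell,i)$. By \eqref{e:R}, the vectors $u(x_k,\omega)$, $k=1,2,3$, are nonzero. By \eqref{e:opposite} for the squares \eqref{e:tap}, the eleven vectors of $\omega$ on the tap are parallel, and each has the norm of a tube edge. Moreover,
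\[
\alpha_{i+\ell-4}=\|u(x_1,e_1)\|=\|u(x_2,\omega)\|=\|u(x_3,e_2)\|=\beta_{i-\ell-2}.
\]
The first nine taps realize all the pairs $(\ell,i)$ modulo $3$, and hence all the pairs of subscripts. So the six norms have a common value $t$, and $\|u(r,\omega)\|=t$ for every $r\in S$.

Finally, let $a$ be a unit vector parallel to the vectors of $\omega$ on the first tap. By Lemma \ref{L:stray}(iv) and \eqref{e:kill}, $a\perp\phi_{j_\omega}(z)$ for all $z\in C(\omega)\setminus p(S)$. Hence \eqref{e:cols} gives
\[
1=\sum_{r\in S}|(a,u(r,\omega))|^2\le\eps^{-2}t^2 .\qedhere
\]
\end{proof}

For a column $c$ of layer $5$, let $x_c,x_c'$ be its lower tube rows. They lie in site $0$. Define
\begin{equation}\label{e:Phi}
\Phi_M(\Psi)=\int_{\R^n}\min_{c\text{ in layer }5}\big|\big(\phi_{j_c}(\xi+Mf(x_c)),\,\phi_{j_c}(\xi+Mf(x_c'))\big)\big|\,d\xi .
\end{equation}

\begin{proposition}\label{P:gap}
The functions $\Phi_M$ are continuous on $\W_L(B,\Gamma)$. For every $\Psi\in\W_L(B,\Gamma)$:
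\begin{enumerate}
\item[(i)] Either $\Phi_M(\Psi)=0$ or $\Phi_M(\Psi)\ge\eps^2\covol(\Lambda)$.
\item[(ii)] $\Phi_M(\Psi)=0$ for all but finitely many $M$.
\item[(iii)] $\Phi_M(\Psi)=0$ for all $M$ if $\Psi$ is an MSF wavelet.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of the three inner products in \eqref{e:Phi} depends continuously on $\Psi$ as an element of $L^1(\R^n)$. So $\Phi_M$ is continuous.

(i) Let $\mathcal Z$ be the set of regular points at which the integrand is positive, that is, at which layer $5$ is active. Let $\mathcal Z'\subset\mathcal Z$ be the set where it is at least $\eps^2$. Take a placement at $\xi\in\mathcal Z$ and apply Lemma \ref{L:step} repeatedly, using part (ii) at the layers $P'+1$ and $2P'+1$. We obtain a placement $p$ at $\xi$ for which the four vectors are nonzero and parallel in every tube column of layers $2P'+5,\dots,3P'-1$. Now $p\circ\tau$ is a placement at the regular point $\xi+Mw+h_2$, where $h_2\in\Lambda$, and it satisfies the hypothesis of Lemma \ref{L:anchor}. So this point belongs to $\mathcal Z'$.

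The images of the two sets in the torus $\R^n/\Lambda$ therefore satisfy
\[
\overline{\mathcal Z}+Mw\subset\overline{\mathcal Z'}\subset\overline{\mathcal Z}.
\]
If $\Phi_M(\Psi)>0$, then $\overline{\mathcal Z}$ has positive measure. By ergodicity it has full measure, and then so does $\overline{\mathcal Z'}$. Thus $|\mathcal Z'|\ge\covol(\Lambda)$.

(ii) For $c$ in layer $5$, we have
\[
\Phi_M(\Psi)\le\int\|\phi_{j_c}(\xi)\|\,\|\phi_{j_c}(\xi+M(f(x_c')-f(x_c)))\|\,d\xi .
\]
This tends to $0$ as $M\to\infty$, since $\phi\in L^2$. Now use (i).

(iii) By \eqref{e:cols}, each component of $\phi_j$ is then nonzero at only one point of almost every coset of $\Gamma_j$. So the inner products in \eqref{e:Phi} vanish.
\end{proof}

\section{Existence of rigid wavelets}\label{S:exist}

We still have to show that the second alternative in Proposition \ref{P:gap}(i) occurs. We lay out copies of $U$ along the orbits of the rotation and fill the remaining room with an MSF part.

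\begin{proposition}\label{P:exist}
For every $L\ge1$ and every positive multiple $M$ of $N$ there is $\Psi_M\in\W_L(B,\Gamma)$ with $\Phi_M(\Psi_M)>0$. Its Fourier transform has compact support and takes finitely many values.
\end{proposition}

\begin{proof}
Let $T$ be the Borel bijection of $X$ given by $T\eta\equiv\eta+Mw\pmod\Lambda$. It has no periodic points. Put $\lambda(\eta)=T\eta-\eta-Mw\in\Lambda$. Let $\xi_0\in\R^n$ be a point to be chosen below. For $\eta\in X$, let $p_\eta$ be the placement at $\xi_0+\eta$ with
\[
h_{2\kappa}=T^\kappa\eta-\eta-\kappa Mw,\qquad h_{2\kappa+1}=h_{2\kappa}+\pi\lambda(T^\kappa\eta).
\]
Then $p_\eta(\tau r)=p_{T\eta}(r)$ for all rows $r$, and
\[
p_\eta(r)=\begin{cases}
\xi_0+Mg_r+\eta&\text{for $r$ in site }0,\\
\xi_0+Mg_r+\eta+\pi(T\eta-\eta)&\text{for $r$ in site }1 .
\end{cases}
\]
In both cases $p_\eta(r)\in\xi_0+Mg_r+Y$, and $p_\eta(r)\equiv\xi_0+Mf_r+\eta\pmod\Lambda$. By \eqref{e:large}, the map $(\eta,r)\mapsto p_\eta(r)$, with $r$ in sites $0$ and $1$, is therefore injective. Denote its image by $\mathcal E$.

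From each type of column choose a representative $c$ with a row $r_c\in c$ in site $0$ or $1$. If $c$ is crossing, take $r_c$ in site $0$. Consider the map
\begin{equation}\label{e:colmap}
(\eta,c)\longmapsto B^{-j_c}p_\eta(r_c)+\Gamma\in\R^n/\Gamma .
\end{equation}
For fixed $c$ it is injective by \eqref{e:pack}, and its image lies in that of $B^{-j_c}(\xi_0+Mg_{r_c})+\mathcal B$. We want these images to be disjoint from each other and from the image of the unit ball. For this it suffices to impose at most $k_0^2$ conditions of the form
\[
K\xi_0\notin\text{const}+2\mathcal B+\Gamma,
\]
where $K$ is one of the invertible matrices $B^{-j_c}$ and $B^{-j_c}-B^{-j_d}$. Each condition excludes a periodic set of density at most $|2\mathcal B|/\covol(\Gamma)$. By \eqref{e:large}, all of them hold for an unbounded set of points $\xi_0$.

The set $\mathcal E$ lies in a ball centered at $\xi_0$ whose radius does not depend on $\xi_0$. There is a norm on $\R^n$ that $B$ expands by a fixed factor greater than $1$. So we may take $\xi_0$ so far out that the concentric ball of twice the radius omits $0$ and meets each $B$-orbit at most once. Let $O$ be an open ball inside this larger ball and disjoint from $\mathcal E$.

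Let $\mathsf R$ be the set of nonzero $B$-orbits that do not meet $\mathcal E$. Let $\mathsf C$ be the set of pairs $(\xi+\Gamma,l)$, $1\le l\le L$, other than those with $l=1$ and $\xi+\Gamma$ in the image of \eqref{e:colmap}. Regard a pair $(\xi,l)$, $\xi\ne0$, as an edge joining the orbit of $\xi$ to $(\xi+\Gamma,l)$.

For large $i$, the set $B^iO$ contains $L$ disjoint $\Gamma$-translates of a bounded Borel fundamental domain for $\Gamma$. Using the $l$th translate for the index $l$, we obtain a bounded Borel set of edges that maps $\mathsf C$ injectively into $\mathsf R$. On the other hand, every neighborhood of $0$ contains a Borel cross-section of the nonzero $B$-orbits. Take one inside the unit ball, and so small that it embeds in $\R^n/\Gamma$. With $l=1$, it gives a bounded Borel set of edges that maps $\mathsf R$ injectively into $\mathsf C$. The Cantor--Bernstein construction yields a Borel subset $\mathcal M$ of the union of these two sets that matches $\mathsf R$ bijectively with $\mathsf C$.

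Define $\phi$ by
\begin{align*}
\phi^1(B^{-j_c}p_\eta(r))&=U_{rc}&&\text{for $\eta\in X$, representatives $c$, and $r\in c$},\\
\phi^l(\xi)&=1&&\text{for }(\xi,l)\in\mathcal M,
\end{align*}
with all other values zero. There is no conflict, because \eqref{e:colmap} is injective and $\mathcal M$ uses only $\mathsf C$.

Consider the matrix of Remark \ref{R:matrix}. For $i\in\Z$ and $\eta\in X$, the rows $B^ip_\eta(r)$ and the columns $(i+j_c,B^iC(c),1)$ carry a copy of $U$. Here $r$ and $c$ run over all the rows and columns of $U$, and $C(c)$ refers to $p_\eta$. By the injectivity established above, two such copies are disjoint unless they have the same $i$ and the same $T$-orbit, in which case they coincide. The dilates of $\mathcal M$ match all the remaining rows with all the remaining columns, with entries $1$. There are no other nonzero entries. So the matrix is unitary, and $\phi$ defines an element $\Psi_M$ of $\W_L(B,\Gamma)$. The integrand in \eqref{e:Phi} equals $\eps^2$ on $\xi_0+X$.
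\end{proof}

\section{Homotopy of wavelets}\label{S:homot}

We can now state the main result.

\begin{theorem}\label{T:main}
There is an integer $n_0$ such that the following hold for every $n\ge n_0$.
\begin{enumerate}
\item[(i)] Let $B\in GL_n(\R)$ be expansive, with algebraically independent eigenvalues. There is a dense set of lattices $\Gamma\subset\R^n$ such that, for every $L\ge1$, the space $\W_L(B,\Gamma)$ has infinitely many connected components.
\item[(ii)] There is a dense subset of the real expansive $n\times n$ matrices such that, for each $A$ in it and every $L\ge1$, the space $\W_L(A)$ has infinitely many connected components.
\end{enumerate}
In both cases, infinitely many components contain a band-limited wavelet but no MSF wavelet.
\end{theorem}

The previous sections produce one such lattice. To get a dense set we move it by matrices that commute with $B$. Write $\R^n=E_0\oplus E_1$, where both subspaces are $B$-invariant and $k=\dim E_0$ is $1$ or $2$. Let $a_t\in SL_n(\R)$ act as $e^{-(n-k)t}$ on $E_0$ and as $e^{kt}$ on $E_1$. We use Moore's theorem \cite{Mo66}: an unbounded one-parameter subgroup of $SL_n(\R)$ acts ergodically on the space $\mathcal X=SL_n(\R)/SL_n(\Z)$ of lattices of covolume one. The first half of the next proof is the usual stable manifold argument.

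\begin{lemma}\label{L:dense}
For almost every choice of the vectors in Section \ref{S:lattice}, and for all inner scales and all $N$, the lattices $s\,a_t\Gamma$, with $s,t>0$, are dense in the space of all lattices.
\end{lemma}

\begin{proof}
For $g\in GL_n(\R)$, let $[g]\in\mathcal X$ be the lattice $g\Z^n$ rescaled to covolume one. Call $g$ \emph{good} if every point of $\mathcal X$ is a limit point of $a_t[g]$ as $t\to+\infty$. By ergodicity, almost every $g$ is good. If $h\in GL_n(\R)$ preserves $E_0$, then $a_tha_{-t}$ converges to an invertible matrix as $t\to+\infty$. Hence $hg$ is good whenever $g$ is. Goodness therefore depends only on the subspace $g^{-1}E_0$, and it holds for almost every $k$-dimensional subspace.

Fix the inner scales and $N$. Let the columns of $g$ be the $n$ generators of $\Gamma$, with $Nv_1,\dots,Nv_k$ placed last. This is possible because $\nu\ge2$. Let $\pi_1$ be the projection onto $E_1$ along $E_0$. By Lemma \ref{L:generic} for $B|_{E_1}$, for almost every choice of the vectors other than $v_1,\dots,v_k$, the images under $\pi_1$ of the first $n-k$ columns form a basis of $E_1$. Then $g^{-1}E_0=\ker\pi_1g$ is the graph of a linear map $\R^k\to\R^{n-k}$. This map depends linearly and surjectively on $(v_1,\dots,v_k)$. So $g$ is good for almost every choice of the vectors, by Fubini's theorem. There are only countably many choices of the scales and of $N$.
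\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $n_0$ be given by \eqref{e:n0}. Construct $\Gamma$ as in Section \ref{S:lattice}, from vectors that also satisfy Lemma \ref{L:dense}.

(i) By Proposition \ref{P:gap}(i), the sets
\[
\mathcal U_M=\{\Psi\in\W_L(B,\Gamma)\mid\Phi_M(\Psi)>0\},\qquad M=N,2N,3N,\dots,
\]
are both open and closed. So the component of the wavelet $\Psi_M$ of Proposition \ref{P:exist} lies in $\mathcal U_M$. By Proposition \ref{P:gap}(ii), a given component lies in only finitely many of these sets. The wavelets $\Psi_M$ therefore occupy infinitely many components. By Proposition \ref{P:gap}(iii), none of these contains an MSF wavelet.

The matrices $s\,a_t$ commute with $B$. By \eqref{e:conj}, the same conclusions hold for all the lattices $s\,a_t\Gamma$, and these are dense.

(ii) Expansive matrices with algebraically independent eigenvalues are dense among all expansive matrices. Given such a matrix $B$, part (i) provides matrices $g_i\to I$ for which the lattices $g_i\Z^n$ have the required property. By \eqref{e:conj},
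\[
\W_L(B,g_i\Z^n)\cong\W_L(A_i),\qquad A_i=(g_i^{-1}Bg_i)^T,
\]
and $A_i\to B^T$. The changes of variables in \eqref{e:conj} preserve both band-limited and MSF wavelets.
\end{proof}

\begin{remark}
(i) For $L=1$, ``dense'' cannot be replaced by ``of positive measure'' in Theorem \ref{T:main}(ii). Almost every expansive $A$ satisfies $\Z^n\cap(A^T)^j\Z^n=\{0\}$ for all $j\ne0$, and $\W_1(A)$ is then path connected \cite[Theorem 3.1]{BR20}. Thus, for $n\ge n_0$, the dilations with a connected space of wavelets and those with a disconnected one are both dense.

(ii) The proof of Proposition \ref{P:gap} uses the column equations \eqref{e:cols}. It does not apply to Parseval frame wavelets, for which only \eqref{e:rows} is available.

(iii) We do not know the least dimension in which $\W_1(A)$ can be disconnected, nor whether this can happen for a matrix with rational entries.
\end{remark}

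\begin{thebibliography}{99}

\bibitem{Bo07} M. Bownik, \emph{Connectivity and density in the set of framelets}, Math. Res. Lett. \textbf{14} (2007), 285--293.

\bibitem{BR20} M. Bownik and Z. Rzeszotnik, \emph{Open problems in wavelet theory}, Operator theory, operator algebras and their interactions with geometry and topology, Birkh\"auser, Cham, 2020, 77--100; arXiv:1905.08230.

\bibitem{BS02} M. Bownik and D. Speegle, \emph{The wavelet dimension function for real dilations and dilations admitting non-MSF wavelets}, Approximation Theory X, Vanderbilt Univ. Press, 2002, 63--85.

\bibitem{CCMW} C. K. Chui, W. Czaja, M. Maggioni and G. Weiss, \emph{Characterization of general tight wavelet frames with matrix dilations and tightness preserving oversampling}, J. Fourier Anal. Appl. \textbf{8} (2002), 173--200.

\bibitem{DL98} X. Dai and D. R. Larson, \emph{Wandering vectors for unitary systems and orthogonal wavelets}, Mem. Amer. Math. Soc. \textbf{134} (1998), no. 640.

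\bibitem{DLS97} X. Dai, D. R. Larson and D. M. Speegle, \emph{Wavelet sets in $\R^n$}, J. Fourier Anal. Appl. \textbf{3} (1997), 451--456.

\bibitem{HS12} H. T. Hall and S. Severini, \emph{Locality for quantum systems on graphs depends on the number field}, arXiv:1204.3681.

\bibitem{HL00} D. Han and D. R. Larson, \emph{Frames, bases and group representations}, Mem. Amer. Math. Soc. \textbf{147} (2000), no. 697.

\bibitem{HLW02} E. Hern\'andez, D. Labate and G. Weiss, \emph{A unified characterization of reproducing systems generated by a finite family, II}, J. Geom. Anal. \textbf{12} (2002), 615--662.

\bibitem{KLZ} V. Kaftal, D. R. Larson and S. Zhang, \emph{Operator-valued frames}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6349--6385.

\bibitem{La06} D. R. Larson, \emph{Unitary systems and wavelet sets}, arXiv:math/0604619.

\bibitem{LDDH} Z. Li, X. Dai, Y. Diao and W. Huang, \emph{The path-connectivity of MRA wavelets in $L^2(\R^d)$}, Illinois J. Math. \textbf{54} (2010), 601--620.

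\bibitem{Mo66} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem{Sp99} D. M. Speegle, \emph{The s-elementary wavelets are path-connected}, Proc. Amer. Math. Soc. \textbf{127} (1999), 223--233.

\bibitem{VV26} J. T. van Velthoven and F. Voigtlaender, \emph{Wavelet orthonormal bases for nonexpansive dilations}, arXiv:2609.08746.

\bibitem{Wu98} The Wutam Consortium, \emph{Basic properties of wavelets}, J. Fourier Anal. Appl. \textbf{4} (1998), 575--594.

\end{thebibliography}

\end{document}
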